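\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Ss}{\mathbf{S}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vhi}{\varphi}
\newcommand{\Om}{\Omega}
\newcommand{\Hu}{\mathcal{H}^1}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}_\eta}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tu}{\widetilde u}
\newcommand{\step}[1]{\smallskip\noindent{\it Step #1.}}
\def\P{\mathrm{P}}
\def\p{\mathrm{p}}
\DeclareMathOperator{\dist}{dist}
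\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\capa}{Cap}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Vortex cores and free discontinuities]{Vortex cores in a Ginzburg-Landau model\\ with free discontinuities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Ginzburg-Landau model of Goldman, Merlet and Millot, in which vortices of degree $1/m$ are joined by line defects. Its minimizers had been described for small $\eps$, in convex domains, and away from the vortices. We remove these three restrictions. For every $\eps>0$ and every smooth simply connected domain, a minimizer has finitely many fractional vortices, and its jump set is a shortest forest joining them. For small $\eps$ and a boundary condition of degree $d\geq1$, there are exactly $md$ zeros, and the minimizer is a product of radial vortices up to a uniformly small relative error. This last result also holds for the phase field version of the model. In that case we show that the zero set of the phase field is a finite forest of minimal capacity.
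\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article is concerned with two planar energies introduced by Goldman, Merlet and Millot \cite{GMM}, which couple a Ginzburg-Landau term with a Mumford-Shah term through a topological constraint. Our goal is to describe their minimizers in the whole domain, vortex cores included.

We first recall the model. Fix an integer $m\geq2$, let $\ba:=e^{2i\pi/m}$, and let $\Gm$ be the group generated by $\ba$. The maps
\[
\p(z):=\frac{z^m}{|z|^{m-1}}\,,\qquad \P(z):=\frac1m\Big(\p(z),\sqrt{m^2-1}\,|z|\Big)
\]
identify $\C/\Gm$ isometrically with the cone $\mathcal N:=\P(\C)\subset\R^3$. Let $\Om\subset\R^2$ be smooth, bounded and simply connected, and let $g\in C^\infty(\partial\Om;\Ss^1)$ have degree $d$. Set
\[
E_\eps(U):=\int_\Om\frac12|\nabla U|^2+\frac1{4\eps^2}(1-|U|^2)^2\,dx\,,\qquad
\cI(\psi):=\int_\Om\frac\eta2|\nabla\psi|^2+\frac1{2\eta}(1-\psi)^2\,dx\,.
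\]
In the \emph{sharp case} one minimizes
\[
F^0_{\eps,g}(u):=E_\eps(\P(u))+\Hu(J_u)+\Hu(\{u\neq g\}\cap\partial\Om)
\]
among maps $u\in SBV^2(\Om;\C)$ with $\P(u)\in W^{1,2}(\Om)$ and $\P(u)=\P(g)$ on $\partial\Om$. In the \emph{diffuse case} one minimizes
\[
F^\eta_\eps(u,\psi):=E_\eps(\P(u))+\cI(\psi)
\]
among pairs $(u,\psi)\in L^2(\Om;\C)\times W^{1,2}(\Om;[0,1])$ such that $\P(u)$ and $\psi u$ belong to $W^{1,2}(\Om)$, with $\psi=1$ and $\psi u=g$ on $\partial\Om$.

\subsection{Heuristics}
Near a vortex of degree $1/m$ one expects $|u|\sim(r/\eps)^{1/m}$. A ball of radius $r\ll\eps$ then carries a Dirichlet energy of order $(r/\eps)^{2/m}$, while the jump line costs $r$. For $m\geq3$ the line is a lower order perturbation. For $m=2$ the two terms scale alike, as they do at a crack tip. In addition, a vortex is mapped to the tip of $\mathcal N$, where no standard elliptic equation is available. At such points we can rely only on multiplicative variations, domain variations and explicit competitors. These turn out to be enough, because the vortex exponent $1/m$ never exceeds the crack tip exponent $1/2$.

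\subsection{Motivation and earlier work}
The energies above model the ripple phase of lipid bilayers. For $d\geq1$, their common $\Gamma$-limit is computed in \cite{GMM}; a discrete counterpart is treated in \cite{BCDP}. Minimizers converge to a map $u_0$ such that $u_0^m$ is the canonical harmonic map
\[
v_\mu(x)=e^{i\vhi_\mu(x)}\prod_{k=1}^{md}\frac{x-x_k}{|x-x_k|}\,,\qquad \Delta\vhi_\mu=0\text{ in }\Om\,,\quad v_\mu=g^m\text{ on }\partial\Om\,,
\]
of a measure $\mu=2\pi\sum_k\delta_{x_k}$ carried by $md$ distinct points. The result closest to ours is \cite[Theorems 1.3 and 5.1]{GMM}. It states that in the sharp case, if $\Om$ is convex, $\sigma>0$ is fixed and $\eps$ is small, then \emph{outside} the balls $B_\sigma(x_k)$ the jump set is a finite union of segments and the minimizer is smooth off that set. Whether each ball contains a single zero, and whether the jump set is a union of Steiner trees on these zeros, is left open in \cite[Remark 5.7]{GMM}. The diffuse case is raised as a question at the start of \cite[Section 5]{GMM}.

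The later works that we know of on related problems concern liftings with minimal jump set of a given manifold valued map, and the limit $\eps\to0$ in neighboring models \cite{BMS,CDS,CMSW}. Without any length term, the zeros of minimizing harmonic maps into cones are studied in \cite{HL,AHL,Alp}. For the classical Ginzburg-Landau energy, the number of zeros, the symmetry of the core and the uniform approximation by products of radial vortices go back to \cite{BBH}, \cite{Mir} and \cite{Sha} respectively. Symmetry in a disc for every $\eps$ was obtained recently in \cite{CLWY,IN}.

\subsection{Main results}
We call \emph{defect set} of a minimizer the following compact set $K$. In the sharp case it is the support of $\Hu$ restricted to $J_u\cup(\{u\neq g\}\cap\partial\Om)$. In the diffuse case it is $\{\psi=0\}$. (We shall see that $\psi$ and $\P(u)$ are continuous.) Given a finite set $S\subset\Om$ whose points carry \emph{charges} in $\Z/m\Z$, we say that a compact set $\Gamma$ with $S\subset\Gamma\subset\overline\Om$ is \emph{admissible} if the charges in each of its connected components add up to zero.

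Our first theorem requires no smallness assumption.

\begin{theorem}\label{thm:all}
Let $\eps>0$ and $d\in\Z$ be arbitrary, and let $u$ minimize $F^0_{\eps,g}$. Then $\P(u)$ is continuous in $\overline\Om$, and $S:=K\cap\{|u|=0\}$ is finite. Moreover:
\begin{enumerate}
\item[(i)] Near each point of $\overline\Om\setminus S$, the map $u$ is the product of a $\Gm$-valued function and of a smooth solution of
\begin{equation}\label{GL}
-\Delta w=\eps^{-2}(1-|w|^2)w\,,
\end{equation}
and $u$ is smooth in $\overline\Om\setminus K$. Continuation around $x\in S$ multiplies these solutions by $\ba^{k(x)}\neq1$.
\item[(ii)] $K$ agrees with $J_u\cup(\{u\neq g\}\cap\partial\Om)$ up to an $\Hu$-null set, and it has least length among the admissible sets for the charges $k(x)$. It is a finite union of disjoint finite trees, whose leaves lie in $S$ and whose edges are shortest paths in $\overline\Om$.
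\item[(iii)] If $\Om$ is convex, then $K\subset\Om$, $u=g$ on $\partial\Om$, and $K$ is a finite union of segments, which meet only at points of $S$ or by three at $120^\circ$.
\end{enumerate}
\end{theorem}

This is the analogue of the Mumford-Shah conjecture for the present model. A proof of the interior part of the classical conjecture has been announced in \cite{OAI}. It deals with unconstrained competitors, and we do not use it.

Our second theorem covers both functionals, with no relation between $\eps$ and $\eta$. It involves the radial profile $f$ constructed in Lemma \ref{lem:f}, which solves
\begin{equation}\label{ODE}
f''+\frac{f'}r-\frac{f}{m^2r^2}+f(1-f^2)=0\,,\qquad f(0)=0\,,\quad f(\infty)=1\,.
\end{equation}
For a compact set $\Gamma\subset\Om$, we let $\capa_\eta(\Gamma)$ be the infimum of $\cI(\psi')$ over all $\psi'\in W^{1,2}(\Om)$ equal to $1$ on $\partial\Om$ and to $0$ near $\Gamma$.

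\begin{theorem}\label{thm:small}
Let $d\geq1$. There is $\eps_0=\eps_0(\Om,g,m)>0$ such that for $\eps,\eta\in(0,\eps_0)$, every minimizer $u$ of $F^0_{\eps,g}$ and every minimizer $(u,\psi)$ of $F^\eta_\eps$ has the following properties.
\begin{enumerate}
\item[(i)] $|u|$ vanishes at exactly $md$ points $z_1,\dots,z_{md}$, and $\p(u)$ has degree one around each of them.
\item[(ii)] With $\mu_u:=2\pi\sum_k\delta_{z_k}$,
\[
\p(u)(x)=\big(1+o(1)\big)\,v_{\mu_u}(x)\prod_{k=1}^{md}f\Big(\frac{|x-z_k|}\eps\Big)\,,
\]
where $o(1)\to0$ as $\eps,\eta\to0$, uniformly in $x\in\overline\Om$ and in the minimizer.
\item[(iii)] Give charge $1$ to each $z_k$. Then $K$ is admissible and consists of at most $d$ disjoint finite trees. In the sharp case, Theorem \ref{thm:all} holds with $S=\{z_1,\dots,z_{md}\}$ and these charges. In the diffuse case, $K$ minimizes $\capa_\eta$ among admissible subsets of $\Om$, and its open edges are $C^1$ curves.
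\end{enumerate}
Finally, along any sequence of minimizers converging in $L^1(\Om)$ to some $u_0$ as $\eps,\eta\to0$, the zeros converge to the vortices of $u_0$, and $K$ converges in the Hausdorff distance to the defect set of $u_0$.
\end{theorem}

In particular, for $\Om$ convex and $\eps$ small, the whole jump set solves the Steiner type problem $\Lambda(\mu_u)$ of \cite{GMM}, and the cores are asymptotically radial. Exact radial symmetry of the core, about which \cite[Remark 5.7]{GMM} also asks, is false (Remark \ref{rem:core}). Our constant $\eps_0$ is not explicit, and we do not prove a counterpart of Theorem \ref{thm:all} for $F^\eta_\eps$ at arbitrary values of the parameters.

Theorem \ref{thm:all} rests on a frequency function in the sense of Almgren \cite{Alm}, which includes the length and is almost monotone as long as it stays below $1/2$. Truncated monotonicity formulas were used for the Mumford-Shah functional in \cite{DF,BL}. For Theorem \ref{thm:small}, we recast the Pohozaev identity of Mironescu \cite{Mir} as a monotonicity formula in the style of Weiss \cite{Wei}, in a form that needs no equation at the zeros. A second blow-up, at the scale of a hypothetical cluster of zeros, then produces a polynomial of degree one with two roots.

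The plan is as follows. Section \ref{S2} collects the tools common to both functionals. Theorem \ref{thm:all} is proved in Section \ref{S3}, and Theorem \ref{thm:small} in Section \ref{S4}, except for the regularity of $\{\psi=0\}$, which is the subject of Section \ref{S5}.

\section{Preliminaries}\label{S2}

\subsection{Conventions and notation}
Statements from \cite{GMM} are numbered as in the arXiv version. By \cite[Theorems 2.7 and 2.8]{GMM}, minimizers exist and satisfy $|u|\leq1$. The map $\P$ is positively $1$-homogeneous, $|\P(z)|=|z|$, and $|\nabla\P(w)|=|\nabla w|$ a.e.\ for $w\in BV$ \cite[Lemma 2.3]{GMM}. We write $\alpha:=1/m$ and $j(w):=w\wedge\nabla w$. For a given minimizer we set
\[
U:=\P(u)\,,\qquad v:=\p(u)\,,\qquad \rho:=|u|\,,\qquad Z:=\{\rho=0\}\,.
\]
A \emph{lifting} of $U$ is a complex valued map $w$ with $\P(w)=U$.

We fix a smooth extension $\widehat g$ of $g$ to $\R^2$, of modulus one outside $\Om$, and we put $u=\widehat g$ and $\psi=1$ outside $\Om$. The \emph{line energy} is the measure $\nu:=\Hu\llcorner J_u$ in the sharp case, where $J_u$ now includes the boundary jump, and $\nu:=(\frac\eta2|\nabla\psi|^2+\frac1{2\eta}(1-\psi)^2)\,dx$ in the diffuse case.

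For balls $B_r\Subset\Om$ with a common center we use polar coordinates and $t:=\log r$. A dot stands for $\partial_t=r\partial_r$, and $\la\,\cdot\,\ra:=\int_0^{2\pi}\cdot\;d\theta$. We set $q:=r^2/\eps^2$ and
\begin{gather*}
H:=\la\rho^2\ra\,,\qquad I:=\la U\cdot\dot U\ra=\tfrac12\dot H\,,\qquad A:=\la|\dot U|^2\ra\,,\qquad T:=\la|\partial_\theta U|^2\ra\,,\\
D(r):=\int_{B_r}|\nabla U|^2\,dx\,,\qquad \cE(r):=D(r)+\nu(B_r)\,,
\end{gather*}
so that $\dot D=A+T$. We write $H(x,r)$, $\cE(x,r)$ to specify the center. In this section, constants depend only on $m$, $\Om$ and $\widehat g$.

\subsection{First variations}
Multiplying $u$ by $1+s\zeta$ or by $e^{is\zeta}$, with $\zeta\in C^\infty_c(\Om;\R)$, affects neither the constraints nor the line energy. Hence
\begin{equation}\label{outer}
\tfrac12\Delta\rho^2=|\nabla U|^2-\eps^{-2}\rho^2(1-\rho^2)\,,\qquad \dv j(v)=0\qquad\text{in }\mathcal D'(\Om)\,.
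\end{equation}
In the diffuse case, the variations $\min\{1,(1+s\zeta)\psi\}$ give in the same way
\begin{equation}\label{outerpsi}
\tfrac12\Delta\psi^2=|\nabla\psi|^2-\eta^{-2}\psi(1-\psi)\,.
\end{equation}
From \eqref{outer} we get
\begin{equation}\label{Idot}
I=D-\frac1{\eps^{2}}\int_{B_r}\rho^2(1-\rho^2)\,dx\,,\qquad \dot I=A+T-q\la\rho^2(1-\rho^2)\ra\,.
\end{equation}
Integrating $\dot H\geq-2\pi q$, and testing \eqref{outer} with a cut-off function, we obtain
\begin{equation}\label{cacc}
H(r')\leq H(r)+\pi q\quad\text{for }r'\leq r\,,\qquad D(r)\leq CH(2r)+Cq\,.
\end{equation}

Next, domain variations along the fields $\chi(|x|)x$ (see \cite[Section 7.4]{AFP}) give, for a.e.\ $r$,
\begin{equation}\label{poho}
\tfrac12(T-A)+\tfrac q4\la(1-\rho^2)^2\ra+b=\Pi(r):=\frac1{2\eps^2}\int_{B_r}(1-\rho^2)^2\,dx+\ell(r)\,.
\end{equation}
In the sharp case $\ell(r)=\nu(B_r)$, and $b\,dt$ is the image under $\log|x|$ of $(\tau\cdot e_r)^2\,\nu$, where $\tau$ is the unit tangent to $J_u$. This measure is absolutely continuous by the coarea formula. In the diffuse case
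\[
\ell(r)=\frac1\eta\int_{B_r}(1-\psi)^2dx\,,\qquad b=\Big\la\frac\eta2\big((\partial_\theta\psi)^2-\dot\psi^2\big)+\frac{r^2}{2\eta}(1-\psi)^2\Big\ra\,.
\]
In both cases $\ell$ is nondecreasing, and
\begin{equation}\label{lb}
0\leq\ell(r)\leq2\nu(B_r)\,,\qquad |b|\,dt\leq d\big(\nu(B_r)\big)\,.
\end{equation}

\subsection{Comparison maps and continuity}
A \emph{filling} of $B_r$ is a complex valued map $w$, of class $W^{1,2}$ in $B_r$ minus a radius, such that $\P(w)\in W^{1,2}(B_r)$ and $\P(w)=U$ on $\partial B_r$.

Here is the basic example. For a.e.\ $r$ the trace of $U$ on $\partial B_r$ is in $W^{1,2}$. Lifting it on each arc where it does not vanish, we get $\tu\in W^{1,2}(0,2\pi)$ with $\tu(2\pi)=\ba^k\tu(0)$ for some $k$. Expand $\tu=\sum_nc_ne^{i\beta_n\theta}$ with $\beta_n=n+k/m$. Then $w:=\sum_nc_n(|x|/r)^{|\beta_n|}e^{i\beta_n\theta}$ is a filling. Since $|\beta_n|\leq m\beta_n^2$,
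\begin{equation}\label{twist}
\int_{B_r}|\nabla w|^2\,dx=2\pi\sum_n|\beta_n||c_n|^2\leq m\,T(r)\,.
\end{equation}

\begin{lemma}\label{lem:comp}
If $B_{2r}\Subset\Om$ and $w$ is a filling of $B_r$, then
\[
\tfrac12D(r)+\nu(B_r)\leq\frac12\int_{B_r}|\nabla w|^2\,dx+C\big(r+q+\omega(r)\big)\,.
\]
Here $\omega(r):=\eta\int_{B_{2r}\setminus B_r}(|\nabla\psi|^2+r^{-2}\psi^2)\,dx$ in the diffuse case with $r<\eta$, and $\omega(r):=0$ otherwise.
\end{lemma}

\begin{proof}
By truncation we may assume $|w|\leq1$. Let $u'$ be equal to $w$ in $B_r$ and to $u$ elsewhere. Its potential energy in $B_r$ is at most $\pi q/4$. Let $\Sigma$ be the union of $\partial B_r$ and of the radius along which $w$ may jump. In the sharp case $J_{u'}\cap\overline B_r\subset\Sigma$, and the claim follows.

In the diffuse case with $r\geq\eta$, set $\chi:=\min\{1,\dist(\cdot,\Sigma)/\eta\}$, so that $\cI(\chi)\leq Cr$. Take $\psi':=\chi$ in $B_r$ and $\psi':=\min\{\psi,\chi\}$ elsewhere. If $r<\eta$, take $\psi':=\psi\min\{1,\dist(\cdot,B_r)/r\}$. In both cases $\cI(\psi')\leq\nu(\Om\setminus B_r)+C(r+\omega(r))$.

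It remains to check that $\psi'u'\in W^{1,2}$. Inside $B_r$ the product is in $W^{1,2}_0(B_r)$. For the outer part, we show that $\psi''u\in W^{1,2}$ whenever $\psi''\in W^{1,2}$ and $0\leq\psi''\leq\psi$. The maps $w_\delta:=\frac{\psi''}{\psi+\delta}\,\psi u$ are in $W^{1,2}$ and tend to $\psi''u$ as $\delta\downarrow0$. They satisfy $|\nabla w_\delta|=|\nabla\P(w_\delta)|\leq|\nabla U|+|\nabla\psi''|+|\nabla\psi|$, which concludes the proof.
\end{proof}

\begin{lemma}\label{lem:holder}
There is $\gamma>0$ such that if $B_R(x_0)\subset\Om$ and $x,y\in B_{R/2}(x_0)$, then
\begin{equation}\label{holder}
|U(x)-U(y)|^2\leq C\Big(\frac{|x-y|}R\Big)^{2\gamma}\Big(\cE(x_0,R)+R+\frac{R^2}{\eps^2}\Big)\,.
\end{equation}
If $\delta:=\dist(x,\partial\Om)$ is small, then for every $\tau\in(0,1/2)$,
\begin{equation}\label{bdry}
|U(x)-\P(\widehat g(x))|\leq C\tau^\gamma\Big(\cE(x,\delta)+\delta+\frac{\delta^2}{\eps^2}\Big)^{1/2}+\frac C\tau\Big(\|\nabla U\|_{L^2(B_{2\delta}(x)\cap\Om)}+\delta\Big)\,.
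\end{equation}
In particular $U\in C^0(\overline\Om)$. In the diffuse case, $\psi\in C^0(\overline\Om)$ as well.
\end{lemma}

\begin{proof}
We claim that for $B_{4r}\Subset\Om$,
\begin{equation}\label{hole}
\cE(r)\leq C\big(\cE(4r)-\cE(r)\big)+C(r+q)\,.
\end{equation}
Choose $s\in(r,2r)$ such that $U$ (and $\psi$, $\psi u$) have $W^{1,2}$ traces on $\partial B_s$, with $T(s)$ (and $\eta\la(\partial_\theta\psi)^2\ra(s)$) bounded by $C(\cE(2r)-\cE(r))$. If $\omega(s)=0$, then \eqref{hole} follows from Lemma \ref{lem:comp} and \eqref{twist}. The same is true if $\psi$ vanishes somewhere on $\partial B_s$, since Poincar\'e's inequality then gives $\omega(s)\leq C(\cE(4r)-\cE(r))$. In the remaining case, $s<\eta$ and $u=(\psi u)/\psi\in W^{1,2}(\partial B_s)$. We then obtain \eqref{hole} by replacing $u$ and $\psi$ in $B_s$ by their harmonic extensions.

By hole filling and iteration, $\cE(r)\leq C(r/R)^{2\gamma}(\cE(R)+R+R^2/\eps^2)$ for $r\leq R$. Morrey's lemma yields \eqref{holder}, and the same bound for $\sqrt\eta\,\psi$. To get \eqref{bdry}, compare $U(x)$ with its mean on $B_{\tau\delta}(x)$, and apply Poincar\'e's inequality to $U-\P(\widehat g)$, which vanishes on a fixed proportion of $B_{2\delta}(x)$. Letting $\delta\to0$ and then $\tau\to0$ gives continuity at the boundary. The argument for $\psi$ is identical.
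\end{proof}

Near a point of $\overline\Om\setminus Z$, the map $U$ thus has a continuous lifting $\rho e^{i\vhi}$, for which \eqref{outer} is the polar form of \eqref{GL}. This lifting is real analytic in $\Om$. Near $\partial\Om$ it can be chosen equal to $g$ on the boundary, and it is smooth up to the boundary. In $\R^2\setminus K$ the map $u$ itself is locally in $W^{1,2}$, and it solves \eqref{GL} in $\Om\setminus K$ by minimality.

\subsection{The defect set}
Assume now that $S:=K\cap Z$ is finite. By the above, $U$ has an analytic lifting near every point of $\Om\setminus S$. Since $\rho^2$ is analytic in this connected set, it does not vanish on any open subset. Hence two such liftings on a disc differ by a constant factor in $\Gm$. Together with the maps $\ba^k\widehat g$ outside $\Om$, their germs form a $\Gm$-covering of $\R^2\setminus S$. We define the charge $k(x)$ of $x\in S$ by requiring that the monodromy around $x$ be $\ba^{k(x)}$. The monodromy along a loop $c$ is then $\ba$ raised to the power $\sum_{x\in S}k(x)\,{\rm ind}(c,x)$.

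\begin{proposition}\label{prop:K}
If $S$ is finite, then $K$ is admissible, and no proper compact subset of $K$ is admissible. In the sharp case, $\Hu(K\triangle J_u)=0$ and $K$ minimizes $\Hu$ among admissible sets. In the diffuse case, $\cI(\psi)=\capa_\eta(K)$ and $K$ minimizes $\capa_\eta$ among admissible subsets of $\Om$.
\end{proposition}

\begin{proof}
{\it Step 1.} Let $K'$ be a component of $K$. We can split $K$ into two disjoint compact sets, one containing $K'$ and the other $S\setminus K'$. There is a cycle in $\R^2\setminus K$ of index $1$ on the first set and $0$ on the second. Its monodromy is trivial, because $u$ is a section of the covering over $\R^2\setminus K$. Hence $K$ is admissible.

Conversely, let $\Gamma$ be admissible. The index of a loop in $\R^2\setminus\Gamma$ is constant on each component of $\Gamma$, so its monodromy is trivial. There is therefore a section $u'$ over $\R^2\setminus\Gamma$. As $\R^2\setminus\overline\Om$ is connected, we may take $u'=\widehat g$ there. We set $u':=u$ on $\Gamma$.

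\step{2} Consider the sharp case. If $\Hu(\Gamma)<\infty$, then $u'\in SBV^2(\Om)$ and $J_{u'}\subset\Gamma$ by \cite[Proposition 4.4]{AFP}. Since $\P(u')=U$, minimality gives $\Hu(J_u)\leq\Hu(\Gamma)$.

Let $x\in K\setminus S$. Near $x$ we have $u=\phi\,\tu$, where $\tu$ is a nonvanishing Lipschitz lifting and $\phi\in BV$ takes values in $\Gm$. For a.e.\ small $r$, the circle $\partial B_r(x)$ meets $J_u$. Otherwise $\phi$ would be constant on it, and replacing $\phi$ by this constant in $B_r(x)$ would save the energy $\nu(B_r(x))>0$. (If $x\in\partial\Om$, this does not change $u$ outside $\Om$, because the circle leaves $\overline\Om$.) Thus $\nu(B_r(x))\geq r$ for small $r$. Since $\nu$ has zero density $\Hu$-a.e.\ outside $J_u$, we get $\Hu(K\triangle J_u)=0$. So $K$ minimizes the length. Being the support of $\nu$, it is strictly longer than its proper compact subsets, which therefore are not admissible.

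\step{3} Consider the diffuse case. If $\psi'$ is a competitor for $\capa_\eta(\Gamma)$, truncated to $[0,1]$, then $(u',\psi')$ is a competitor for $F^\eta_\eps$. Hence $\cI(\psi)\leq\capa_\eta(\Gamma)$. The functions $\psi_\delta:=(\psi-\delta)_+/(1-\delta)$ show that $\capa_\eta(K)\leq\cI(\psi)$. Finally, let $\Gamma\subset K$ be admissible. For $\xi\in C^\infty_c(\Om\setminus\Gamma)$, the function $\psi_\delta+\xi$ is a competitor for $\capa_\eta(\Gamma)$, so that $\cI(\psi)\leq\cI(\psi+\xi)$. Therefore $-\eta^2\Delta\psi=1-\psi$ in $\Om\setminus\Gamma$. This forbids zeros of $\psi$ there, and $\Gamma=K$.
\end{proof}

\section{Structure of minimizers at fixed $\eps>0$}\label{S3}

In this section $u$ is a fixed minimizer of $F^0_{\eps,g}$, and constants may depend on $\eps$ and $u$. By Lemma \ref{lem:holder}, $S=K\cap Z$ is a compact subset of $\Om$. Our task is to show that it has no accumulation point. We begin with a lower bound, whose first half follows the argument of \cite{DF,BL}.

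\begin{lemma}\label{lem:nondeg}
There are $c,r_0>0$ such that for $x\in S$ and $r\leq r_0$,
\[
H(x,r)\geq cr\qquad\text{and}\qquad\cE(x,r)\leq CH(x,4r)\,.
\]
\end{lemma}

\begin{proof}
Let $e:=\frac12D+\ell$. For a.e.\ $r$ such that $\partial B_r$ meets $J_u$, the coarea formula gives $\dot e\geq r$. For a.e.\ other $r$, comparison with the harmonic extension of $u$ gives $e\leq\frac12T+Cq\leq\dot e+Cq$. The singular part of $de$ is nonnegative. It follows that $\min\{1,e/r\}+Cr$ is nondecreasing. If the center is a point of density one of $J_u$, we deduce that $e(r)\geq r/2$ for $r\leq r_0$. Such points are dense in $K$, so the same bound holds at the points of $S$.

Now compare $u$ with $\chi u$, where $\chi$ is a cut-off function equal to $0$ in $B_r$ and to $1$ outside $B_{2r}$. Together with \eqref{cacc}, this gives $e(r)\leq CH(4r)+Cr^2$. Both claims follow after reducing $r_0$.
\end{proof}

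\begin{lemma}\label{lem:freq}
For each center $x_0\in S$ there is $\beta\in[0,1/2]$ such that, for all $\tau\in(0,1)$,
\begin{equation}\label{hom}
\lim_{r\to0}\int_{\log(\tau r)}^{\log r}\frac{\la|\dot U-\beta U|^2\ra}{H}\,dt=0\,.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{Idot} and \eqref{poho}, $\dot I=2A+2(\ell-b)+O(r^2)$. Since $b\,dt\leq d\ell$, the function $M:=I+2\ell$ satisfies
\[
dM\geq(2A+2\ell-Cr^2)\,dt\,.
\]
Set $n:=I/H$. We have $r^2/H\leq Cr$ by Lemma \ref{lem:nondeg}, so $n\geq-Cr$. For a suitable $C_1$, the frequency $N:=M/H+C_1r$ satisfies
\begin{equation}\label{almgren}
dN\geq\Big(2\,\frac{\la|\dot U-nU|^2\ra}H+2(1-2n)\frac\ell H\Big)dt\,.
\end{equation}
As $n\leq N$, the function $\min\{N,1/2\}$ is nondecreasing.

Assume first that $N(r_1)<1/2$ for some $r_1\leq r_0$. Then $N$ is monotone on $(0,r_1]$ and has a limit $\beta\in[0,1/2)$ at $0$. By \eqref{almgren}, both $\la|\dot U-nU|^2\ra/H$ and $\ell/H$ are integrable near $t=-\infty$. Since $n=N-2\ell/H-C_1r$ is bounded, the integral of $(n-\beta)^2$ over $[\log(\tau r),\log r]$ tends to zero, and \eqref{hom} follows.

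Otherwise $N\geq1/2$ on $(0,r_0]$. Then $\mathcal V:=(M-H/2)/r\geq-C_1H$ is bounded from below, and
\[
d\mathcal V\geq\Big(\frac2r\la|\dot U-\tfrac12U|^2\ra-Cr\Big)dt\,.
\]
Since $1/H\leq C/r$, we obtain \eqref{hom} with $\beta=1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
{\it Step 1.} Suppose that $y_k\in S\setminus\{x_0\}$ converges to $x_0$. Set $r_k:=|y_k-x_0|$, $H_k:=H(x_0,r_k)$ and $U_k:=H_k^{-1/2}U(x_0+r_k\,\cdot)$. After a rotation and up to a subsequence, $(y_k-x_0)/r_k\to1$. Since $\frac12\partial_t\log H=n$ and $(n-\beta)^2\leq\la|\dot U-\beta U|^2\ra/H$, \eqref{hom} gives $H(x_0,Lr_k)/H_k\to L^{2\beta}$, locally uniformly in $L>0$. By Lemmas \ref{lem:holder} and \ref{lem:nondeg}, a subsequence of $U_k$ converges locally uniformly and weakly in $W^{1,2}_{\rm loc}(\R^2)$. The limit $U_\infty$ is nonzero, it is $\beta$-homogeneous by \eqref{hom}, and $U_\infty(1)=0$.

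Passing to the limit in \eqref{GL}, we see that the local liftings of $U_\infty$ in $\{U_\infty\neq0\}$ are harmonic. On a maximal arc of $\Ss^1$ where $U_\infty\neq0$, we thus get a nontrivial solution of $\phi''+\beta^2\phi=0$ which vanishes at both ends. The arc has length at most $2\pi$ and $\beta\leq1/2$. This forces
\[
\beta=\tfrac12\,,\qquad U_\infty=\P\big(c_0\,r^{1/2}\sin(\theta/2)\big)\quad\text{for }\theta\in[0,2\pi]\,,\quad c_0\in\C\setminus\{0\}\,.
\]
In particular $U_\infty$ is Lipschitz near $1$. Applying Lemma \ref{lem:nondeg} at $y_k$, we get for small $\tau$,
\[
c\,\tau\limsup_k\frac{r_k}{H_k}\leq\lim_k\frac{H(y_k,\tau r_k)}{H_k}\leq C\tau^2\,.
\]
Hence $r_k/H_k\to0$.

\step{2} By Fatou's lemma there is $L\in(1,2)$ such that, along a subsequence, $U_k$ is bounded in $W^{1,2}(\partial B_L)$. Choose liftings $\tu_k\in W^{1,2}(0,2\pi)$ of these traces, with $\tu_k(2\pi)=\ba^{l_k}\tu_k(0)$ and $0\leq l_k<m$. Up to a subsequence and to a change of $c_0$ by a factor in $\Gm$, they converge uniformly to $c_0L^{1/2}\sin(\theta/2)$. Put $e_k:=\tu_k(0)e^{il_k\theta/m}$ and $b_k:=\tu_k-e_k$. Then $e_k\to0$ in $C^1$. The function $b_k$ vanishes at $0$ and $2\pi$, and it converges in $H^{1/2}(\Ss^1)$.

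Fix a small $\tau>0$. For $L-\tau<r<L$ let $w_k:=b_k(\theta)+\tau^{-1}(r-L+\tau)\,e_k(\theta)$, and extend $w_k$ harmonically to $B_{L-\tau}$. Once scaled back, this is a filling. We apply Lemma \ref{lem:comp}, divide by $H_k$, and let $k\to\infty$ and then $\tau\to0$. The error terms disappear because $r_k/H_k\to0$. We find that the Dirichlet energy of $|U_\infty|$ in $B_L$ does not exceed that of its harmonic replacement. So $|U_\infty|$ is harmonic, nonnegative and nonzero in $B_L$, and has interior zeros. This is absurd, and $S$ is finite.

\step{3} If a point of $S$ had zero charge, $U$ would lift to a bounded solution of \eqref{GL} in a punctured disc. This solution would extend smoothly, and $H(r)=O(r^2)$ would contradict Lemma \ref{lem:nondeg}. This proves (i).

For (ii) we use Proposition \ref{prop:K}. A component of $K$ is a continuum of finite length, so it is arcwise connected and contains a finite tree spanning its points of $S$, with leaves in $S$. The union of these trees is admissible, hence equal to $K$. Replacing an edge by another path in $\overline\Om$ with the same ends preserves admissibility, so the edges are shortest paths. If $\Om$ is convex, each component is a Steiner minimal tree in $\R^2$ for its points of $S$, since such trees lie in the convex hull of their terminals. Then (iii) is classical \cite{GP}.
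\end{proof}

\section{Structure of minimizers at small $\eps>0$}\label{S4}

From now on $d\geq1$. To prove Theorem \ref{thm:small}, it is enough to show that any sequence of minimizers $u_h$ or $(u_h,\psi_h)$, with $\eps_h,\eta_h\to0$, has a subsequence along which the conclusions hold. We extract subsequences freely, and we often omit the index $h$.

By \cite[Theorems 3.1 and 3.2, Corollaries 3.3 and 3.4, Remark 3.5]{GMM}, we may assume the following. We have $u_h\to u_0$ and $\psi_h\to1$ in $L^1(\Om)$, where $u_0\in SBV(\Om;\Ss^1)$ and $u_0^m=v_\mu$ for some $\mu=2\pi\sum_{k=1}^{md}\delta_{x_k}$ with distinct $x_k\in\Om$. For every $\sigma>0$, with $B_\sigma(\mu):=\bigcup_kB_\sigma(x_k)$,
\begin{equation}\label{conv}
U_h\to\P(u_0)\ \text{ in }W^{1,2}(\Om\setminus \overline B_\sigma(\mu))\,,\qquad\frac1{\eps_h^{2}}\int_{\Om\setminus B_\sigma(\mu)}(1-\rho_h^2)^2\,dx\to0\,.
\end{equation}
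Finally $\nu_h(\R^2)\to\nu_0(\R^2)<\infty$, where $\nu_0:=\Hu\llcorner J_{u_0}$ and $u_0$ is extended by $\widehat g$. In the sharp case, $\nu_h\rightharpoonup\nu_0$ as measures.

We fix $\sigma_0>0$ such that the balls $B_{4\sigma_0}(x_k)$ are disjoint and contained in $\Om$. By \eqref{cacc} and \eqref{holder}, the maps $U_h$ are uniformly H\"older continuous at scale $\eps_h$, at distance at least $3\eps_h$ from $\partial\Om$.

\subsection{Convergence away from the vortices}

\begin{lemma}\label{lem:away}
We have $\rho_h\to1$ locally uniformly in $\overline\Om\setminus\spt\mu$, and $\nu_h\rightharpoonup\nu_0$. For large $h$, the map $v_h$ has degree one on $\partial B_{\sigma_0}(x_k)$.
\end{lemma}

\begin{proof}
Let $y_h$ stay away from $\spt\mu$. By \eqref{conv}, the energy $E_{\eps_h}$ of $U_h$ in $B_{6\eps_h}(y_h)\cap\Om$ tends to zero. If $\dist(y_h,\partial\Om)\geq3\eps_h$, H\"older continuity at scale $\eps_h$ gives $\rho_h(y_h)\to1$. Otherwise this follows from \eqref{bdry}. The degree is then determined by \eqref{conv}.

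It remains to prove that $\nu_h\rightharpoonup\nu_0$ in the diffuse case. Let $O$ be an open subset of a disc whose closure avoids $\spt\mu$. In this disc, write $u_h=\phi_h\tu_h$ with $\tu_h$ a continuous lifting. We may assume that $\tu_h$ converges weakly in $W^{1,2}$, and then $\phi_h\to\phi_0$ in $L^1$, where $\phi_0$ has the same jump set as $u_0$. The $\Gm$-valued function $\phi_h$ is locally constant in $\{\psi_h>0\}$. So the functions $(\psi_h-\psi_h^2/2)\mathbf 1_{\{\phi_h=\ba^l\}}$ are in $W^{1,1}$, and they converge to $\frac12\mathbf 1_{\{\phi_0=\ba^l\}}$. Consequently
\[
\liminf_h\nu_h(O)\geq\liminf_h\int_O(1-\psi_h)|\nabla\psi_h|\,dx\geq\frac12\sum_{l=0}^{m-1}{\rm Per}(\{\phi_0=\ba^l\},O)=\nu_0(O)\,.
\]
Any weak limit of $\nu_h$ thus dominates $\nu_0$. It has the same mass, so it equals $\nu_0$.
\end{proof}

\subsection{The radial profile and a monotonicity formula}
Under the change of variables $x=\eps\zeta^m$, equation \eqref{GL} becomes
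\begin{equation}\label{GLz}
-\Delta w=m^2|\zeta|^{2m-2}(1-|w|^2)w\,.
\end{equation}

\begin{lemma}\label{lem:f}
Equation \eqref{ODE} has a solution with $(r^2/(r^2+3))^{\alpha/2}\leq f\leq1$. The map $u_*(\zeta):=f(|\zeta|^m)\zeta/|\zeta|$ is a smooth solution of \eqref{GLz} in $\C$, and $u_*(\zeta)=c_*\zeta+O(|\zeta|^2)$ with $c_*>0$. The function $\lambda:=\dot f/f$ satisfies $0<\lambda\leq\alpha$, and $\dot\lambda=O(r^2)$ as $r\to0$.
\end{lemma}

\begin{proof}
In terms of $\lambda$, the equation reads
\begin{equation}\label{ricc}
\dot\lambda+\lambda^2-\alpha^2+r^2(1-f^2)=0\,.
\end{equation}
Let $y:=r^2/(r^2+3)$. For the function $y^{\alpha/2}$, the left-hand side is at least $-2\alpha y-2\alpha^2y+3\alpha y\geq0$. So this function is a subsolution, while $1$ is a supersolution, and there is a solution $f$ in between. The bounded solution $u_*$ of \eqref{GLz} has a removable singularity at $0$. It vanishes there by symmetry, and $c_*>0$ by the lower bound on $f$.

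The function $r^\alpha(\dot f-\alpha f)$ vanishes at $0$ and has $t$-derivative $-r^{\alpha+2}f(1-f^2)$. Hence $0\leq\alpha-\lambda=O(r^2)$, and $\dot\lambda=O(r^2)$ by \eqref{ricc}. Suppose that $\lambda$ has a first zero. There $r^2(1-f^2)\geq\alpha^2$, and this quantity increases strictly as long as $f$ does not increase. Since $\ddot f=f(\alpha^2-r^2(1-f^2))$, the function $f$ is strictly concave and decreasing in $t$ from there on. This contradicts $f>0$.
\end{proof}

In the rest of this subsection and in the next one, $f$ and $\lambda$ are evaluated at $r/\eps$, so that \eqref{ricc} holds with $q$ in place of $r^2$. Given a center, we define
\begin{gather*}
\cW:=\frac1{f^2}\Big(\Pi+\lambda I-\kappa H-\frac{\pi q}2(1-f^4)\Big)\,,\\
\kappa:=\lambda^2+\frac{\dot\lambda}2=\frac{\lambda^2+\alpha^2-q(1-f^2)}2\,.
\end{gather*}
Inserting \eqref{poho}, we find for a.e.\ $r$,
\begin{equation}\label{Wbd}
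f^2\cW=\tfrac12\big(T-\alpha^2H\big)-\tfrac12\la|\dot U-\lambda U|^2\ra+\tfrac q4\la(f^2-\rho^2)^2\ra+b\,.
\end{equation}

\begin{lemma}\label{lem:mono}
For $r_1<r_2$, set
\[
\cD(r_1,r_2):=\int_{\log r_1}^{\log r_2}\frac1{f^2}\Big(2\lambda\la|\dot U-\lambda U|^2\ra+\frac{q(1+\lambda)}2\la(f^2-\rho^2)^2\ra\Big)dt\,.
\]
Then $\cD(r_1,r_2)\leq\cW(r_2)-\cW(r_1)+f(r_1/\eps)^{-2}\,\nu(B_{r_2})$.
\end{lemma}

\begin{proof}
We compute $f^2d\cW=d(f^2\cW)-2\lambda f^2\cW\,dt$. In the first term we use \eqref{Idot} and
\[
d\Pi=\tfrac q2\la(1-\rho^2)^2\ra\,dt+d\ell\,,\qquad\dot\kappa=\lambda\dot\lambda-q(1-f^2-\lambda f^2)\,.
\]
In the second we replace $\Pi$ by the left-hand side of \eqref{poho}. The terms in $T$ cancel. What is left is $d\ell-2\lambda b\,dt$, plus $dt$ times
\begin{multline*}
2\lambda A-4\lambda^2I+2\lambda^3H+q\Big\la\tfrac{1-\lambda}2(1-\rho^2)^2-\lambda\rho^2(1-\rho^2)\\
+(1-f^2-\lambda f^2)\rho^2-\tfrac{1-\lambda}2(1-f^4)+\lambda f^4\Big\ra\,.
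\end{multline*}
This expression equals $2\lambda\la|\dot U-\lambda U|^2\ra+\frac{q(1+\lambda)}2\la(f^2-\rho^2)^2\ra$. We conclude by \eqref{lb}, since $2\lambda\leq1$ and $f$ is increasing.
\end{proof}

\subsection{The modulus in the cores}
Fix $k$. By Lemma \ref{lem:away}, for large $h$ there is a zero $z_h\in B_{\sigma_0}(x_k)$, and $z_h\to x_k$. In this subsection and the next, polar coordinates are centered at $z_h$.

\begin{proposition}\label{prop:mod}
For every $\tau>0$ we have $\lim_{\sigma\to0}\limsup_h\cD_h(\tau\eps_h,\sigma)=0$. Moreover, $\rho_h-f(|\cdot-z_h|/\eps_h)\to0$ uniformly in $B_{2\sigma_0}(x_k)$.
\end{proposition}

\begin{proof}
{\it Step 1.} We claim that, with $C$ independent of $\tau\in(0,1)$,
\begin{equation}\label{decay}
\limsup_hH_h(\tau\eps_h)\leq C\tau^{2\alpha}\,.
\end{equation}
By Lemma \ref{lem:comp} and \eqref{twist}, $D\leq mT+C(r+q+\omega)$. By \eqref{poho} and \eqref{lb}, $T\leq\frac12\dot D+Cq+2\nu(B_r)+|b|$. Hence
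\[
2\alpha D\leq\dot D+Cq+Ce_h\,,\qquad e_h:=r+\omega+\nu(B_r)+|b|\,.
\]
As $\nu_0$ has no atom, $\nu_h(B_{2\eps_h})\to0$. Also $\omega(r)\leq C\nu(B_{2r})+C\eta$. So the integral of $e_h$ over $[\log(\tau\eps_h),\log\eps_h]$ tends to zero. Since $D(\eps_h)\leq C$ and $\alpha<1$, integration gives $\limsup_hD_h(\tau\eps_h)\leq C\tau^{2\alpha}$. Now $\dot H\leq2D$ by \eqref{Idot}, and $H_h(\tau'\eps_h)\leq C\tau'^{2\gamma}$ because $\rho_h(z_h)=0$. Integrating from $\tau'\eps_h$ to $\tau\eps_h$, and letting $h\to\infty$ and then $\tau'\to0$, we obtain \eqref{decay}.

\step{2} Let $Y:=H/f^2\geq0$. Since $\Pi\geq0$, Lemma \ref{lem:f} shows that for $r\leq\eps$,
\[
\cW\geq\frac\lambda2\dot Y-\frac{Cq}{f^2}\geq\frac\lambda2\dot Y-\frac{Cr}\eps\,.
\]
By \eqref{decay}, $Y(\tau^2\eps_h)\leq C$ for large $h$. By the mean value theorem there is $r_1\in(\tau^2\eps_h,\tau\eps_h)$ with $\dot Y(r_1)\geq-C/|\log\tau|$. Therefore $\cW(r_1)\geq-C/|\log\tau|$.

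\step{3} Let $\sigma<\sigma_0$. We integrate \eqref{Wbd} in $t$ over $\sigma<r<2\sigma$. In this range $f\to1$, $H\to2\pi$ and $q(1-f^2)^2\to0$ uniformly. Near $x_k$ we have $|\nabla\P(u_0)|^2=\alpha^2|x-x_k|^{-2}+O(|x-x_k|^{-1})$. By \eqref{conv} and \eqref{lb}, there is thus $r_2\in(\sigma,2\sigma)$, depending on $h$, such that
\[
\limsup_h\cW(r_2)\leq C\sigma+C\nu_0(\overline B_{2\sigma}(x_k))\,.
\]
Lemma \ref{lem:mono} now gives
\[
\limsup_h\cD_h(\tau\eps_h,\sigma)\leq\frac C{|\log\tau|}+C\sigma+C\tau^{-4\alpha}\nu_0(\overline B_{2\sigma}(x_k))\,.
\]
Let $\sigma\to0$. Since $\cD_h(\tau\eps_h,\sigma)$ increases as $\tau$ decreases, we may then let $\tau\to0$ in the right-hand side. This proves the first claim.

If the second one failed, there would be points $y_h$ at which $|\rho_h-f|\geq c>0$. By Lemma \ref{lem:away}, $y_h\to x_k$. By H\"older continuity, $|\rho_h-f|\geq c/2$ in a ball $B_{2\tau\eps_h}(y_h)$, with $\tau$ independent of $h$. As $q\,dt\,d\theta=\eps^{-2}dx$, the quantity $\cD_h(\tau\eps_h,\sigma)$ would be bounded from below independently of $\sigma$, a contradiction.
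\end{proof}

\subsection{Uniqueness of the zero}
Let $s_h$ be the largest distance from $z_h$ to a point of $Z_h\cap B_{2\sigma_0}(x_k)$. By Proposition \ref{prop:mod}, $\delta_h:=(s_h/\eps_h)^{1/m}\to0$. For $s_h<r<\sigma_0$, the map $v_h$ does not vanish on $\partial B_r$ and has degree one. Hence $\zeta\mapsto U_h(z_h+\eps_h\zeta^m)$ has a smooth lifting $\tu_h$ in $\{\delta_h<|\zeta|<(\sigma_0/\eps_h)^{1/m}\}$. It has degree one, solves \eqref{GLz}, and satisfies $\tu_h(\ba\zeta)=\ba\tu_h(\zeta)$.

By elliptic estimates, $\tu_h$ converges smoothly on compact subsets of $\C\setminus\{0\}$. By Proposition \ref{prop:mod}, the limit has modulus $|u_*|$ and satisfies $\dot U=\lambda U$ in the original variable. So its phase $\vhi$ depends only on $\arg\zeta$. The equation $\dv(|u_*|^2\nabla\vhi)=0$ makes it affine, and the degree is one. Thus
\begin{equation}\label{core}
\tu_h\to c\,u_*\quad\text{in }C^\infty_{\rm loc}(\C\setminus\{0\})\,,\qquad\text{for some }c\in\Ss^1\,.
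\end{equation}

\begin{proposition}\label{prop:one}
For large $h$ we have $s_h=0$. Moreover, $\tu_h/u_*\to c$ uniformly on bounded subsets of $\C\setminus\{0\}$.
\end{proposition}

\begin{proof}
Assume that $s_h>0$ along a subsequence.

\step{1} We first describe $\tu_h$ at scale $\delta_h$. Let $R_h$ solve, in the unit disc,
\[
-\Delta R_h=m^2|\zeta|^{2m-2}(1-|\tu_h|^2)\tu_h\,\mathbf 1_{\{|\zeta|>\delta_h\}}\,,\qquad R_h=\tu_h\text{ on }\partial B_1\,.
\]
By \eqref{core} and $W^{2,p}$ estimates, $R_h\to cu_*$ in $C^1(\overline B_1)$. By uniqueness $R_h(\ba\zeta)=\ba R_h(\zeta)$, so $R_h(0)=0$. Hence $R_h(\delta_h\zeta)/\delta_h\to cc_*\zeta$ in $C^1_{\rm loc}(\C)$.

The difference $V_h:=\tu_h-R_h$ is harmonic in $\{\delta_h<|\zeta|<1\}$ and vanishes on $\partial B_1$. By symmetry it has zero mean on each circle. Let $\|\cdot\|_\varrho$ be the $L^2(d\theta)$ norm on $\{|\zeta|=\varrho\}$. A Fourier expansion shows that $\varrho\|V_h\|_\varrho$ is nonincreasing. On the other hand, \eqref{cacc} gives $\|\tu_h\|_{2\delta_h}\leq\|\tu_h\|_{4\delta_h}+C\delta_h^m$. Therefore
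\[
\|V_h\|_{2\delta_h}\leq\|V_h\|_{4\delta_h}+C\delta_h\leq\tfrac12\|V_h\|_{2\delta_h}+C\delta_h\,,
\]
and $\|V_h\|_\varrho\leq C\delta_h^2/\varrho$ for $\varrho\geq2\delta_h$. We conclude that
\begin{equation}\label{neck}
\frac{\tu_h(\delta_h\zeta)}{\delta_h}\to cc_*\zeta+V(\zeta)\quad\text{in }C^1_{\rm loc}(\{|\zeta|>3\})\,,\qquad|V|+|\zeta||\nabla V|\leq\frac C{|\zeta|}\,.
\end{equation}

\step{2} We claim that $\omega(r)\leq Cr$ for $r>s_h$. Only the diffuse case with $r<\eta$ needs a proof, and we use the monotonicity argument of Bonnet \cite{Bon}. For $s_h<r<\sigma_0$, the function $\psi$ vanishes somewhere on $\partial B_r$. Otherwise $u$ would be continuous on this circle, and the degree of $v$ would be a multiple of $m$. Thus $\la\psi^2\ra\leq4\la(\partial_\theta\psi)^2\ra$. Setting $D_\psi(r):=\int_{B_r}|\nabla\psi|^2dx$, we deduce from \eqref{outerpsi} that
\[
D_\psi\leq\la\psi\dot\psi\ra+\frac{Cr^2}{\eta^2}\leq\la\dot\psi^2\ra+\frac14\la\psi^2\ra+\frac{Cr^2}{\eta^2}\leq\dot D_\psi+\frac{Cr^2}{\eta^2}\,.
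\]
Testing \eqref{outerpsi} with a cut-off function gives $D_\psi(2\eta)\leq C$. Hence $D_\psi(r)\leq Cr/\eta$ for $s_h<r\leq2\eta$, and $\omega(r)\leq C\eta D_\psi(2r)\leq Cr$.

\step{3} Fix $L>3$ and let $r:=L^ms_h=L^m\eps_h\delta_h^m$. Since $m\geq2$ and $\eps_h\to0$, we have $r+q+\omega(r)=o(\delta_h^2)$. The harmonic extension of $\tu_h$ from $\{|\zeta|=L\delta_h\}$ has the same symmetry as $\tu_h$, so it defines a filling $w_h$ of $B_r$. By \eqref{neck} and conformal invariance,
\[
\int_{B_r}|\nabla w_h|^2dx\leq C_L\delta_h^2\,,\qquad\int_{B_r}|\bar\partial w_h|^2dx\leq\big(CL^{-2}+o(1)\big)\delta_h^2\,.
\]
For a local lifting $w$ of $U$ we have $|\nabla U|^2=4|\bar\partial w|^2+\frac2m\det\nabla v$, and the same identity holds for $w_h$ and $\p(w_h)$. The maps $v_h$ and $\p(w_h)$ are in $W^{1,2}(B_r)$ and agree on $\partial B_r$, so their Jacobians have the same integral. Lemma \ref{lem:comp} therefore yields
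\begin{equation}\label{dbar}
\cE(r)\leq C_L\delta_h^2\,,\qquad\int_{B_r\setminus Z_h}|\bar\partial w|^2dx\leq\big(CL^{-2}+o(1)\big)\delta_h^2\,.
\end{equation}

By \eqref{holder} and \eqref{dbar}, the maps $U_h(z_h+s_h\,\cdot)/\delta_h$ converge locally uniformly in $\C$, and weakly in $W^{1,2}_{\rm loc}$, to some $U_\infty$. This map vanishes at $0$ and, by definition of $s_h$, at a point of $\Ss^1$. Letting $L\to\infty$ in \eqref{dbar}, we see that its local liftings in $\{U_\infty\neq0\}$ are holomorphic. Their $m$-th power is a single valued continuous function $\Theta$ on $\C$, holomorphic outside its zero set. By Rad\'o's theorem, $\Theta$ is entire. By \eqref{neck}, $|\Theta(z)|\sim c_*^m|z|$ at infinity. So $\Theta$ is a polynomial of degree one with two distinct roots, a contradiction.

\step{4} Thus $s_h=0$. The bounded solution $\tu_h$ of \eqref{GLz} extends smoothly to $\zeta=0$, where it vanishes, and \eqref{core} holds in $C^\infty_{\rm loc}(\C)$. Since $|u_*|\geq c'\min\{1,|\zeta|\}$ for some $c'>0$, the last claim follows.
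\end{proof}

\subsection{Proof of Theorem \ref{thm:small}}
Item (i) follows from Lemma \ref{lem:away} and Proposition \ref{prop:one}. We denote the zeros by $z_k^h\to x_k$, and we set $\mu_h:=2\pi\sum_k\delta_{z^h_k}$.

\step{1} We prove (ii). By Lemma \ref{lem:away} and Propositions \ref{prop:mod} and \ref{prop:one}, the ratio of $\rho_h$ to $\prod_kf(|\cdot-z^h_k|/\eps_h)$ tends to $1$ uniformly. By \eqref{conv} and Proposition \ref{prop:mod}, we also have $\|1-\rho_h^2\|_{L^2(\Om)}\leq C\eps_h$.

Since the degrees match, we can write $v_h=\rho e^{i\vhi}v_{\mu_h}$, where $\vhi$ is smooth in $\overline\Om\setminus Z_h$ and vanishes on $\partial\Om$. We must show that $\vhi\to0$ uniformly. The field $j_h:=j(v_{\mu_h})$ is divergence free in $\Om$, and $|j_h|\leq C/\dist(\cdot,Z_h)$. By \eqref{outer}, the field
\[
X:=j(v_h)-j_h=\rho^2\nabla\vhi-(1-\rho^2)j_h
\]
is divergence free in $\Om$ as well, so it has no flux through circles.

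Fix a large $L$ and let $\Om_L:=\Om\setminus B_{L\eps_h}(\mu_h)$. In $\Om_L$ we have $1-\rho^2\leq CL^{-2}+o(1)$. By Proposition \ref{prop:one}, the oscillation of $\vhi$ in each $B_{2L\eps_h}(z^h_k)$ tends to zero, and by \eqref{core}, $|X|\leq C/\eps_h$ on $\partial B_{L\eps_h}(z^h_k)$. Integrating by parts, we get $\int_{\Om_L}X\cdot\nabla\vhi\,dx=o(1)$. Hence
\[
\|\nabla\vhi\|_{L^2(\Om_L)}\leq C\|(1-\rho^2)j_h\|_{L^2(\Om_L)}+o(1)\leq C/L+o(1)\,.
\]
We apply De Giorgi's interior and boundary estimates \cite[Chapter 8]{GT} to the equation $\dv(\rho^2\nabla\vhi)=\dv((1-\rho^2)j_h)$, on balls of radius comparable to their distance to $Z_h$. They show that $|\vhi|\leq C/L+o(1)$ outside $B_{\sigma_0}(\mu_h)$. They give the same bound for the oscillation of $\vhi$ on each circle $\partial B_r(z^h_k)$ with $2L\eps_h\leq r\leq\sigma_0$.

It remains to control the means on these circles. The flux condition reads
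\[
\la\partial_r\vhi\ra=\la(1-\rho^2)(\partial_r\vhi+j_h\cdot e_r)\ra\,.
\]
So the variation of $\la\vhi\ra$ on $[2L\eps_h,\sigma_0]$ is at most
\[
\int_{\{L\eps_h<r<\sigma_0\}}(1-\rho^2)\,\frac{|\nabla\vhi|+|j_h|}r\,dx\leq\frac{C}{L}\big(\|\nabla\vhi\|_{L^2(\Om_L)}+1\big)\,.
\]
Altogether $\limsup_h\|\vhi\|_{L^\infty}\leq C/L$, and $L$ is arbitrary.

\step{2} We turn to (iii). Each zero lies in $K$, since otherwise $u$ would be continuous near it and the degree of $v$ would be a multiple of $m$. So $S=Z$, and all charges equal $1$. By Proposition \ref{prop:K}, the set $K$ is admissible and has the stated minimality. The union of its components which meet $Z$ is admissible, hence equal to $K$. So each component contains a positive multiple of $m$ zeros, and there are at most $d$ of them. They are finite trees by Theorem \ref{thm:all} in the sharp case, and by Proposition \ref{prop:tree} below in the diffuse case.

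\step{3} Finally, we show that $K_h\to K_0:=\spt\nu_0$. Let $y_h\in K_h$ converge to $y$. The component of $y_h$ contains two zeros, so it meets all the circles $\partial B_r(y_h)$ with $r<\sigma_0$. Integrating over these circles, we get $\liminf_h\nu_h(B_r(y_h))\geq cr$. In the diffuse case we use here that a circle of radius at least $\eta$ on which $\psi$ has a zero carries an energy bounded from below. Thus $y\in K_0$. Conversely, suppose that a closed disc avoiding $\spt\mu$ misses $K_h$ along a subsequence. Then $u_h$ is bounded in $W^{1,2}$ there, and the open disc misses $K_0$. As $K_0$ has no isolated point, the proof is complete.\qed

\begin{remark}\label{rem:core}
In \cite[Remark 5.7]{GMM} one minimizes $E_\eps(\P(u))+\Hu(J_u)$ in $B_R$ under the condition $\p(u)=x/|x|$ on $\partial B_R$. It is asked whether $|u|$ is radial, increasing and zero at the origin, with $J_u$ a radius. This never happens, whatever $\eps$ and $R$. Suppose otherwise, with $J_u=[0,R)\times\{0\}$, and write $\p(u)=\rho(r)e^{i(\theta+\vhi)}$. Replacing $\vhi$ by $0$ keeps the jump set and lowers the energy by $\frac1{2m^2}\int\rho^2|\nabla\vhi|^2$. So $\vhi$ is constant, and the stress tensor of $\P(u)$ is even in $x$. Consider the domain variation along $\chi(|x|)e_1$, with $\chi\in C^\infty_c([0,R))$ equal to $1$ near $0$. The first variation of $E_\eps$ vanishes by parity, while that of the length is $\int_0^R\chi'\,dr=-1$. This contradicts minimality.
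\end{remark}

\section{The zero set of the phase field}\label{S5}

By Proposition \ref{prop:K}, the set $\{\psi=0\}$ solves a variant of the minimal capacity problem of Chebotarev and Stahl \cite{Sta}. As in that problem, its geometry is governed by a quadratic differential. Here the differential is not holomorphic, because $\psi$ is strictly superharmonic near its zero set, as in the unstable free boundary problem of \cite{MW}.

\begin{proposition}\label{prop:tree}
Let $(u,\psi)$ minimize $F^\eta_\eps$, and assume that $Z$ is finite and contained in $K$. Then $K$ is a finite union of disjoint finite trees whose open edges are $C^1$ curves.
\end{proposition}

\begin{proof}
We rescale so that $\eta=1$. By Proposition \ref{prop:K}, $\psi$ minimizes $\cI$ among the continuous functions equal to $1$ on $\partial\Om$ which vanish on some admissible set. Diffeomorphisms fixing $Z$ preserve admissibility. The resulting stationarity condition says that $\Phi:=4(\partial_z\psi)^2\in L^1(\Om)$ satisfies
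\begin{equation}\label{hopf}
\bar\partial\Phi=\partial_z(1-\psi)^2\quad\text{in }\Om\setminus Z\,.
\end{equation}
In particular $|\bar\partial\Phi|\leq|\nabla\psi|=|\Phi|^{1/2}$.

Take any point of $\Om$ as the origin. Near it, $\Phi$ is the sum of the Cauchy transform of the right-hand side of \eqref{hopf} and of an integrable holomorphic function in a punctured disc. The latter has at most a simple pole. The right-hand side is in $L^2$, so $\Phi\in L^{3/2}$, and then the right-hand side is in $L^3$. Hence $\Phi$ is the sum of $c/z$ and of a $C^{0,1/3}$ function, and $c=0$ unless $0\in Z$.

\step{1} Let $\Sigma:=Z\cup(K\cap\{\Phi=0\})$. Near a point of $K\setminus\Sigma$, the function $\Phi$ has a continuous nonvanishing square root, and $2\partial_z\psi=\pm\sqrt\Phi$ a.e. There $K$ is Lebesgue negligible, $\psi$ is Lipschitz, and the sign is locally constant outside $K$. Multiplying $\psi$ by this sign, we get a Lipschitz function $\widehat\psi$ with $2\partial_z\widehat\psi=\sqrt\Phi$ a.e. So $\widehat\psi$ is $C^1$ with nonzero gradient, and $K\setminus\Sigma$ is a one-dimensional $C^1$ submanifold.

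Suppose that $\Sigma$ is finite. Each component of $K$ meets $Z$, so the components of $K\setminus\Sigma$ are open arcs. The limit set of an end of such an arc is a connected subset of $\Sigma$, that is, a point. Thus $K$ is a graph with vertex set $\Sigma$. It has no cycle, since removing an open subarc from a cycle would leave a smaller admissible set. So it is a finite forest.

It remains to show that $\Sigma$ is finite. If not, we may assume that there are points $z_k\in K$ with $\Phi(z_k)=0$ and $0<r_k:=|z_k|\to0$. Then $0\in K$, the function $\Phi$ has no pole at $0$, $\Phi(0)=0$, and \eqref{hopf} holds across the origin.

\step{2} If $\Phi=O(|z|^\beta)$ with $0<\beta<2$, then \eqref{hopf} and Cauchy's formula give $\Phi=c_1z+O(|z|^{1+\beta/2})$, and $c_1=0$ because $\Phi(z_k)=0$. Iterating from $\beta=1/3$, we get $\Phi=O(|z|^{7/4})$, and so $\psi=O(|z|^{15/8})$.

The function $\Xi:=\Phi/z^2$ is in $L^2$, and it satisfies $|\bar\partial\Xi|\leq|\Xi|^{1/2}/|z|$ in a disc $B_{r_0}$, origin included. Let $\varpi(z):=|z|^{1/2}+|z|^{-1/2}$, and let $M_k<\infty$ be the supremum of $|\Xi(z)|/\varpi(z/r_k)$ over $B_{r_0}$. We subtract Cauchy's formulas at $z$ and at $z_k$, and rescale the integral by $r_k$. For $|z|<r_0/2$ this gives
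\[
|\Xi(z)|\leq C+CM_k^{1/2}\int_\C\frac{|z-z_k|\,\varpi(\zeta/r_k)^{1/2}}{|z-\zeta|\,|z_k-\zeta|\,|\zeta|}\,d^2\zeta\leq C+CM_k^{1/2}\varpi(z/r_k)\,.
\]
Hence $M_k\leq C+CM_k^{1/2}$, and $M_k$ is bounded. The functions $\psi_k:=r_k^{-2}\psi(r_k\,\cdot)$ are therefore locally uniformly Lipschitz. By \eqref{hopf}, the functions $r_k^{-2}\Phi(r_k\,\cdot)$ are locally equicontinuous. Along a subsequence they converge locally uniformly to $\psi_\infty\geq0$ and $\Phi_\infty$ respectively, and both limits vanish at $y:=\lim z_k/r_k\in\Ss^1$. In $\{\psi_\infty>0\}$ we have $\Delta\psi_\infty=-1$ and $|\nabla\psi_\infty|^2=|\Phi_\infty|$.

\step{3} We claim that $\psi_\infty$ is $2$-homogeneous and that $\{\psi_\infty>0\}$ is dense. The Pohozaev identity associated with \eqref{hopf} is
\[
\la(\partial_\theta\psi)^2-\dot\psi^2\ra+r^2\la\psi^2-2\psi\ra=2\int_{B_r}(\psi^2-2\psi)\,dx\,.
\]
Together with \eqref{outerpsi}, it shows that the Weiss energy
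\[
\mathcal V:=\frac1{r^{4}}\Big(\int_{B_r}(|\nabla\psi|^2-2\psi)\,dx-2\la\psi^2\ra\Big)
\]
satisfies
\[
r^4\dot{\mathcal V}=2\la(\dot\psi-2\psi)^2\ra-r^2\la\psi^2\ra+6\int_{B_r}\psi^2dx\geq2\la(\dot\psi-2\psi)^2\ra-Cr^5\,.
\]
Since $\mathcal V(r_k)$ is bounded, $r^{-4}\la(\dot\psi-2\psi)^2\ra$ is integrable near $t=-\infty$. This gives the homogeneity.

Suppose that $\psi_\infty=0$ in a ball $B_{3\tau}(x)$ not containing $0$. By \eqref{outerpsi}, $\psi_k\to0$ in $W^{1,2}(B_{2\tau}(x))$. Let $\chi$ be a cut-off function equal to $0$ in $B_\tau(x)$ and to $1$ outside $B_{2\tau}(x)$. Choose $\xi\in C^\infty_c(B_\tau(x))$ with $\xi\geq0$ and $\int(|\nabla\xi|^2-2\xi)\,dx<0$. Once scaled back, $\chi\psi_k+\xi$ vanishes on the boundary of a disc free of vortices, and on the part of $K$ outside this disc. The union of these two sets is admissible. The energy changes by $\frac12r_k^4(\int(|\nabla\xi|^2-2\xi)\,dx+o(1))<0$, a contradiction.

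\step{4} Write $\psi_\infty=r^2\phi(\theta)$, and consider the continuous function $Q:=|\Phi_\infty|+2\phi$ on $\Ss^1$. On each arc of $\{\phi>0\}$ we have $\phi''+4\phi=-1$, so that $Q=\phi'^2+4\phi^2+2\phi$ is a positive constant. At the ends of the arc $|\phi'|=\sqrt Q$. Since $\phi''$ is bounded, the arc has length at least $c\sqrt Q$. A point where $Q>0$ thus has a neighborhood which meets only finitely many arcs. These are dense, so $Q$ is constant near that point. Hence $Q$ is locally constant on the nonempty set $\{Q>0\}$, and by continuity it is a positive constant on $\Ss^1$. This contradicts $Q(y)=0$.
\end{proof}

\end{document}
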